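\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\AND}{\operatorname{AND}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\icost}{\operatorname{icost}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ez}{\mathbb{E}_{\vec 0}}

\begin{document}
\title{The Exact NIH-Multi-Party Information Complexity\\ of the AND-Function for Every Error Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gronemeier (2009) showed that the conditional information complexity of $\AND_k$ in the number in the hand model is $\Omega(1/k)$ for small constant error. We determine this quantity exactly, for every number $k\ge2$ of players and every two-sided error $\eps\in[0,1/2)$, in terms of one explicit ordinary differential equation. The result also covers biased inputs and promise versions of $\AND_k$. We derive the leading constant for $k\to\infty$, the order of growth $\Theta(\min\{\delta/k,\,k\delta^2\})$ for all $k$ and $\delta=1-2\eps$, and an explicit constant in the $\Omega(n/k)$ lower bound for disjointness with the unique intersection promise.
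\end{abstract}

\section{Introduction}

In the number in the hand model, each of $k$ players holds one argument of a function. The players write messages on a common blackboard until its contents, the \emph{transcript}, determine an output. Communication complexity counts the bits written. Information complexity~\cite{CSWY,BJKS} measures what the transcript reveals about the input. Information adds up over independent coordinates, so a bound for a function of $k$ single bits can yield a communication bound for long inputs.

The standard example is the conjunction $\AND_k$ under the following distribution. A player $D$ is chosen uniformly. This player receives a $1$ with probability $p$, and all other players receive $0$. Call the resulting input $\vec Z$. For $p=1/2$ and $\eps<0.163\ldots$, Gronemeier~\cite{G} proved that every $\eps$-error protocol reveals $\Omega(1/k)$ bits about $\vec Z$ given $D$. The \emph{trivial protocol}, in which the players announce their bits in order until a $0$ appears, reveals $1/k$ bits. This settles the order of growth for small constant error. It leaves open the actual value, its dependence on the error, and the form of the best protocols.

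\subsection{Our Result}

We answer these three questions for $\AND_k$ and its promise versions.

\begin{definition}
For $0\le m<k$, let $\AND_{k,m}$ be the restriction of $\AND_k$ to the inputs with at most $m$ ones or exactly $k$ ones. Let $I_{k,m}(\eps,p)=\IC_\eps(\AND_{k,m};\vec Z|D)$ be its conditional information complexity.
\end{definition}

The quantity in the main theorem of~\cite{G} is $I_{k,k-1}(\eps,\frac12)$, and $m=1$ is the case that arises from disjointness. Our main result, Theorem~\ref{thm:main}, is an exact formula for $I_{k,m}(\eps,p)$ for all values of the four parameters. It needs some notation and is stated in Section~\ref{sec:and}. Here we give its consequences. Put $q=1-p$ and
\[
E(u)=\int_u^\infty\frac{q\,dt}{t(e^t-p)},\qquad
\ell(u)=q\log_2\frac{1-pe^{-u}}{q}.
\]
For $0<\eps<1/2$ define
\begin{align}
c(\eps,p)&=(1-\eps)\,\ell(u),&&\text{where } E(u)=\ln\frac{1-\eps}{1-2\eps},\label{eq:c}\\
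c^*(\eps,p)&=\ell(u)-\eps\,\ell(u/\eps),&&\text{where } E(u)-E(u/\eps)=\ln\frac1{1-\eps}.\label{eq:cstar}
\end{align}
Each equation has a unique root $u>0$, since its left side decreases strictly to $0$, from $\infty$ and from $\ln(1/\eps)$ respectively. At $\eps=0$ we define both constants by their common limit $q\log_2(1/q)$.

\begin{theorem}\label{thm:asym}
Let $0\le\eps<1/2$ and $\delta=1-2\eps$.
\begin{enumerate}
\item[(a)] For every $p\in(0,1)$,
\[
\lim_{k\to\infty}k\,I_{k,k-1}(\eps,p)=c(\eps,p),\qquad
\lim_{k\to\infty}k\,I_{k,1}(\eps,p)=\inf_{k\ge2}k\,I_{k,1}(\eps,p)=c^*(\eps,p).
\]
\item[(b)] With absolute implied constants,
\[
I_{k,m}(\eps,\tfrac12)=\Theta\Bigl(\min\Bigl\{\frac\delta k,\ \frac{k\delta^2}{(k-m)^2}\Bigr\}\Bigr).
\]
In particular, the order for $\AND_k$ itself is $\min\{\delta/k,\,k\delta^2\}$.
\end{enumerate}
\end{theorem}

For $p=1/2$ and $\eps=0,\frac1{10},\frac13$, the rounded values of $c$ are $0.5$, $0.322$, $0.100$, and those of $c^*$ are $0.5$, $0.317$, $0.068$. The proof of the main theorem of~\cite{G} gives a constant below $0.055$ throughout its range.

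In $k$-party disjointness with the unique intersection promise, the players hold subsets of an $n$-element set. They must distinguish pairwise disjoint sets from sets that all share one element and are otherwise disjoint.

\begin{theorem}\label{thm:disj}
For all $n\ge1$, $k\ge2$, $0\le\eps<1/2$ and $0<p<1$, the $\eps$-error communication complexity of this problem is at least $c^*(\eps,p)\,n/k$. For $p=1-1/e$, the constant tends to $(\log_2e)/e=0.5307\ldots$ as $\eps\to0$.
\end{theorem}

By Theorem~\ref{thm:asym}(a), this is the best constant that the direct sum theorem gives from these distributions for all $k$. We do not prove a matching upper bound on communication. Our exact results concern information complexity.

\subsection{Related Work}

Bar-Yossef, Jayram, Kumar, and Sivakumar~\cite{BJKS} introduced conditional information complexity and obtained $\Omega(1/k^2)$ for $\AND_k$. Chakrabarti, Khot, and Sun~\cite{CKS} obtained $\Omega(1/(k\log k))$, and Gronemeier~\cite{G} removed the logarithm. Jayram~\cite{J} gave another proof, based on the Hellinger distance, which yields $\Omega(\delta^2/k)$ for every $\eps<1/2$. For the total function, Theorem~\ref{thm:asym}(b) improves this by a factor of order $\min\{1/\delta,k^2\}$. Later work treats variants of the disjointness problem that arise in streaming~\cite{KPW,LZ}.

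The earlier exact results for AND that we know of concern zero error. Ma and Ishwar~\cite{MI1,MI2} characterized optimal rates by convexity conditions. Braverman, Garg, Pankratov, and Weinstein~\cite{BGPW} used such a characterization to prove that their \emph{buzzers protocol} is optimal for two players, and they asked what happens with error. Filmus, Hatami, Li, and You~\cite{FHLY} extended its optimality, for internal and external information, to $k$ players and distributions supported on $\vec0$, $\vec1$ and the unit vectors.

For two players, Dagan, Filmus, Hatami, and Li~\cite{DFHL} showed that a small error saves $\Theta(\eps\log(1/\eps))$ bits. Near error $1/2$ the two-party complexity has order $\delta^2$, by Braverman and Moitra~\cite{BM} and Li~\cite{Li}. Li also found an exact value with error for the external information complexity of XOR under one distribution.

We take two ideas from~\cite{MI1,MI2,BGPW,FHLY}: proving optimality by a potential that is convex along the moves of each player, and letting the players who are least likely to hold a $1$ speak first. The new ingredients are the optimal amount of noise in a buzz, which changes over time according to a differential equation, and a proof that the resulting potential is convex although the equation is not solved in closed form.

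\section{Preliminaries}

\subsection{Notation}

Vectors are set in boldface, and $|\vec x|$ is the number of ones in $\vec x\in\{0,1\}^k$. Entropy $\operatorname{H}$ and mutual information $\operatorname{I}$ are measured in bits. Throughout, $k\ge2$ and
\[
q=1-p,\qquad \omega=p/q,\qquad \tau=m/k,\qquad \delta=1-2\eps .
\]
We use the functions
\[
\phi(x)=x\ln x-(1+x)\ln(1+x),\qquad \sigma(x)=\sqrt{x(1+x)},
\]
\[
B(x,y)=\phi(x)-\phi(y)-\phi'(y)(x-y),
\]
with $\phi(0)=0$. Then $\phi'(x)=\ln\frac{x}{1+x}$ and $\phi''=\sigma^{-2}$, and $\sigma$ is increasing and concave. A bit whose odds of being $1$ are $x$ has entropy $-\phi(x)/((1+x)\ln2)$.

\subsection{Information Complexity}

A protocol is a finite binary tree with outputs at the leaves. At each inner node, a designated player writes a random bit whose distribution depends on the node and on that player's input. The protocol \emph{accepts} if it outputs $1$. It has error $\eps$ if it errs with probability at most $\eps$ on every input that satisfies the promise.

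\begin{definition}
If a protocol $P$ has transcript $M$ on the input $\vec Z$, let $\icost(P)=\operatorname{I}(M:\vec Z\,|\,D)$. The conditional information complexity $\IC_\eps(f;\vec Z|D)$ is the infimum of $\icost(P)$ over all $\eps$-error protocols for $f$. We work with the normalization
\[
\cost(P)=\frac{k\ln2}{q}\,\icost(P).
\]
\end{definition}

Protocols can be \emph{mixed} by first writing coin tosses on the blackboard. This averages their costs and their acceptance probabilities. The trivial protocol has no error, and its cost $-\phi(\omega)$ does not depend on $k$. For $\eps>0$, mixing it in therefore reduces an error of $\eps+o(1)$ to $\eps$ at an additional cost of $o(1)$. We use this without further comment. Together with rounding of the biases, it also shows that allowing only unbiased coins does not change the infimum.

\subsection{The Direct Sum Paradigm}

Given $D$, the bits of $\vec Z$ are independent, and at most one of them is $1$. The direct sum theorem for conditional information therefore applies.

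\begin{theorem}[Bar-Yossef et al.~\cite{BJKS}]\label{thm:ds}
The $\eps$-error communication complexity of $k$-party disjointness on $n$ elements with the unique intersection promise is at least $n\,I_{k,1}(\eps,p)$.
\end{theorem}

The reduction places an input of $\AND_k$ in one coordinate and fills the others with copies of $\vec Z$. The result satisfies the promise when that input has $0$, $1$ or $k$ ones, which explains the choice $m=1$. Thus Theorem~\ref{thm:disj} follows from Theorem~\ref{thm:asym}(a).

\section{The Information Complexity of $\AND_k$}\label{sec:and}

\begin{definition}\label{def:traj}
For $y>0$ and $w\ge0$, let $U(y,w)$ be the unique $u\ge0$ with
\[
w=yu-\ln\bigl(1+y(1-e^{-u})\bigr).
\]
A \emph{trajectory} is a solution $w\colon(0,\infty)\to[0,\infty)$ of
\[
w'(y)=k\,U(y,w(y))
\]
with $w(\omega)>0$. A triple $(w,\lambda,\mu)$ of a trajectory and two numbers $\lambda,\mu\ge0$ is \emph{feasible} if
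\[
w(y)\ge\lambda(y/\omega)^k-\mu(y/\omega)^m\qquad\text{for all }y\ge\omega .
\]
\end{definition}

\begin{theorem}\label{thm:main}
For all $k\ge2$, $0\le m<k$, $0<p<1$ and $0\le\eps<1/2$,
\[
I_{k,m}(\eps,p)=\frac{q}{k\ln2}\,
\sup\bigl\{(1-\eps)\lambda-\eps\mu-w(\omega)\;:\;(w,\lambda,\mu)\text{ feasible}\bigr\}.
\]
\end{theorem}

A trajectory is determined by $w(\omega)$, and the best $\lambda$ is determined by $w$ and $\mu$. So the supremum is over two real parameters. The lower bound is proved in Section~\ref{sec:lower}. The upper bound is proved in Section~\ref{sec:upper} for $\eps>0$ and in Section~\ref{sec:zero} for $\eps=0$.

\subsection{Some Basic Observations}

The probability of reaching a node $t$ on the input $\vec x$ factors as $P_{\vec x}(t)=\prod_i\pi_i(t,x_i)$, where $\pi_i$ collects the moves of player $i$. Call a protocol \emph{regular} if every reachable node is reachable on the input $\vec0$. For such a protocol put $L_i(t)=\omega\,\pi_i(t,1)/\pi_i(t,0)$, so that
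\begin{equation}\label{eq:prod}
P_{\vec x}(t)=P_{\vec0}(t)\prod_{i:\,x_i=1}\frac{L_i(t)}{\omega}.
\end{equation}
On the input $\vec0$, the vector $\vec L=(L_1,\dots,L_k)$ is a martingale. It starts at $(\omega,\dots,\omega)$ and changes only in the coordinate of the speaker. We write $\Ez$ for the expectation over the leaf reached on the input $\vec0$.

\begin{observation}\label{obs:cost}
A regular protocol has cost $\Ez\sum_i\phi(L_i)-k\phi(\omega)$.
\end{observation}
\begin{proof}
Given $D=i$, the leaf $t$ has probability $qP_{\vec0}(t)(1+L_i(t))$, and the posterior odds of $Z_i$ are $L_i(t)$. Hence $\operatorname{H}(Z_i|M,D=i)=-q\,\Ez\phi(L_i)/\ln2$, while $\operatorname{H}(Z_i|D=i)=-q\phi(\omega)/\ln2$. Subtract and average over $i$.
\end{proof}

Next we interpret $U$. For $0<a\le y$ put
\begin{equation}\label{eq:coords}
u=\phi'(y)-\phi'(a),\qquad
v=\ln\frac{1+y}{1+a}=\ln\bigl(1+y(1-e^{-u})\bigr),\qquad
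w=B(y,a)=yu-v.
\end{equation}
As $a$ decreases from $y$ to $0$, both $u$ and $w$ increase from $0$ to $\infty$. Thus $U$ is well defined, continuous, increasing in $w$, and smooth for $w>0$, and $U(y,0)=0$. Whenever $w$ is a function of $y$, we regard $a,u,v$ as functions of $y$ through~\eqref{eq:coords}. For $w>0$, differentiating~\eqref{eq:coords} gives
\begin{equation}\label{eq:Uder}
U_w=\frac1{y-a},\qquad U_y=\phi''(y)-\frac{u}{y-a},\qquad U_{ww}=-\frac{\sigma(a)^2}{(y-a)^3}.
\end{equation}
Consequently a positive solution of $w'=N(y)\,U(y,w)$ satisfies
\begin{equation}\label{eq:uprime}
u'=\phi''(y)+\frac{(N-1)u}{y-a}.
\end{equation}

We will solve such equations \emph{backwards} in $y$, for step functions $N\ge0$. A backward solution exists by continuity of $U$, and it remains $0$ once it reaches $0$. Since $U$ is increasing in $w$, solutions $w,\tilde w$ for coefficients $N,\tilde N$ that agree at $Y$ satisfy
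\begin{equation}\label{eq:stab}
|w(y)-\tilde w(y)|\le\int_y^Y|N(t)-\tilde N(t)|\,U(t,\tilde w(t))\,dt\qquad(y\le Y).
\end{equation}
In particular, backward solutions are unique. Forward solutions from a positive value are unique by smoothness, and they exist for all larger $y$ because $U\le w/y+1$. So every value $w(\omega)>0$ determines exactly one trajectory.

\begin{observation}\label{obs:ineq}
For $0<a<y$ and $u=\phi'(y)-\phi'(a)$,
\[
\sigma(a)\sigma(y)\,u\le y-a
\qquad\text{and}\qquad
-\frac1y\le\frac{\phi''(y)}{u}-\frac1{y-a}\le-\frac{\sigma'(y)}{\sigma(y)}.
\]
\end{observation}
\begin{proof}
We have $u=\int_a^y\sigma^{-2}$. For an affine function $h$ that is positive on $[a,y]$, we have $\int_a^yh^{-2}=(y-a)/(h(a)h(y))$. The chord of $\sigma$ over $[a,y]$ lies below $\sigma$, which gives the first inequality. Combined with $\sigma(a)\ge a\sigma(y)/y$, it yields
\[
\frac{\phi''(y)}u\ge\frac{a}{y(y-a)}=\frac1{y-a}-\frac1y.
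\]
The tangent at $y$ lies above $\sigma$, so
\[
u\ge\frac{y-a}{\sigma(y)\bigl(\sigma(y)-\sigma'(y)(y-a)\bigr)},
\]
which rearranges to the last inequality.
\end{proof}

Along a trajectory it is convenient to use the time $s=k\ln(y/\omega)$. A dot denotes $d/ds$, and $u_0,v_0,w_0$ are the values at $s=0$. From~\eqref{eq:coords} we get $a/(y-a)=1/((1+y)(e^u-1))$. With~\eqref{eq:uprime} this gives, wherever $w>0$,
\begin{equation}\label{eq:dots}
\dot w=w+v,\qquad
\dot u=\Bigl(1-\frac1k\Bigr)u+\frac{\theta}{1+y},\qquad
\dot v=\frac{\theta y}{1+y},\qquad
\text{where }\theta=\frac1k+\Bigl(1-\frac1k\Bigr)\frac{u}{e^u-1}.
\end{equation}
The first equation also holds where $w=0$. Since $v\le\ln(1+y)$ and $v$ increases,
\begin{equation}\label{eq:vbar}
\bar v:=\int_0^\infty e^{-s}v\,ds\in[v_0,\infty)
\qquad\text{and}\qquad
\lim_{s\to\infty}e^{-s}w=w_0+\bar v .
\end{equation}

\begin{observation}\label{obs:logconc}
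Along a trajectory, $\ln v$ is strictly concave in $s$ on the interval where $w>0$.
\end{observation}
\begin{proof}
With $b=1-e^{-u}\in(0,1)$ we have
\[
\frac{\dot v}{v}=\theta\cdot\frac{y}{(1+y)\ln(1+by)}.
\]
This is strictly decreasing in $u$. It is nonincreasing in $y$, because
\[
y^2\frac{\partial}{\partial y}\,\frac{(1+y)\ln(1+by)}{y}
=\frac{by(1+y)}{1+by}-\ln(1+by)\ge by-\ln(1+by)\ge0 .
\]
Both $u$ and $y$ increase strictly with $s$.
\end{proof}

\subsection{Main Idea of the Proof}\label{sec:lower}

Fix a trajectory $w$. We extend it from the diagonal to a function $\Phi$ on $(0,\infty)^k$ whose expectation increases by at most the cost of each move. At an accepting leaf, feasibility will bound $\Phi$ from below by products of likelihood ratios. By~\eqref{eq:prod}, these products average to acceptance probabilities.

\begin{definition}
For $\vec L\in(0,\infty)^k$ let $N_{\vec L}(y)=|\{i:L_i\le y\}|$. Let $w_{\vec L}$ be the backward solution of
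\[
w_{\vec L}'=N_{\vec L}(y)\,U(y,w_{\vec L})
\]
that equals $w$ for $y\ge\max_iL_i$. Define $\Phi(\vec L)=w_{\vec L}(\min_iL_i)$.
\end{definition}

The function $w_{\vec L}$ is nondecreasing, and it is constant below $\min_iL_i$. We have $\Phi\ge0$ and $\Phi(y,\dots,y)=w(y)$. By~\eqref{eq:stab}, both $w_{\vec L}$ and $\Phi$ depend continuously on $\vec L$.

\begin{lemma}\label{lem:pot}
\begin{enumerate}
\item[(a)] The function $\sum_i\phi(L_i)-\Phi(\vec L)$ is convex in each coordinate.
\item[(b)] $\Phi(\vec L)\ge w(G)$, where $G=(L_1\cdots L_k)^{1/k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
First suppose that $\Phi(\vec L)>0$, so that $w_{\vec L}$ is positive everywhere. Let $a$ and $u$ be the functions associated with $w_{\vec L}$, and put
\[
Q(y)=\exp\Bigl(-\int_0^y\frac{N_{\vec L}(t)}{t-a(t)}\,dt\Bigr).
\]
By~\eqref{eq:uprime}, $(\ln(uQ))'=\phi''(y)/u-1/(y-a)$. Observation~\ref{obs:ineq} therefore shows that
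\begin{equation}\label{eq:mono}
y\,u(y)Q(y)\text{ is nondecreasing}\qquad\text{and}\qquad\sigma(y)u(y)Q(y)\text{ is nonincreasing.}
\end{equation}

\emph{First derivatives.} Fix all coordinates except $z=L_j$, and let $\nu(y)=|\{i\ne j:L_i\le y\}|$. Assume for now that $z$ differs from the other coordinates. On $[z,\infty)$, the function $w_{\vec L}$ coincides with the backward solution for the coefficient $\nu+1$, which does not depend on $z$. Below $z$ its coefficient is $\nu$. So the variation $g(y)=\partial w_{\vec L}(y)/\partial z$, for $y<z$, satisfies
\[
g'=\nu\,U_w\,g=\frac{\nu g}{y-a},\qquad g(z^-)=(\nu(z)+1)u(z)-\nu(z)u(z)=u(z).
\]
It follows that
\begin{equation}\label{eq:first}
Q(y)g(y)=Q(z)u(z)\quad(y<z)\qquad\text{and}\qquad\partial_j\Phi(\vec L)=Q(L_j)\,u(L_j).
\end{equation}
The last expression is continuous in $\vec L$, so the formula for $\partial_j\Phi$ also holds when coordinates coincide. By~\eqref{eq:mono},
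\[
0<\partial_j\Phi(\vec L)\le u(\min_iL_i)=U\bigl(\min_iL_i,\Phi(\vec L)\bigr).
\]
Hence on each line parallel to an axis the zeros of $\Phi$ form an initial interval, possibly empty, and $\partial_j\Phi$ tends to $0$ as $\vec L$ approaches a zero of $\Phi$. So $\Phi$ is continuously differentiable on all of $(0,\infty)^k$, with gradient $0$ at its zeros.

\emph{Proof of (a).} It now suffices to show $\partial_j^2\Phi\le\phi''(z)$ where $\Phi>0$ and $z$ differs from the other coordinates. We differentiate $Q(z)u(z)$ with respect to $z$. By~\eqref{eq:uprime} with $N=\nu+1$, the derivative of $u(z)$ is
\[
\phi''(z)+\frac{\nu(z)u(z)}{z-a(z)}.
\]
Since $Q(z)=\exp\bigl(-\int_0^z\nu\,U_w(y,w_{\vec L}(y))\,dy\bigr)$, the derivative of $Q(z)$ is, by~\eqref{eq:Uder},
\[
Q(z)\Bigl(-\frac{\nu(z)}{z-a(z)}+\int_0^z\frac{\nu\,\sigma(a)^2g}{(y-a)^3}\,dy\Bigr).
\]
The terms with $\nu(z)$ cancel. Using~\eqref{eq:first} and $-Q'=\nu Q/(y-a)$ on $(0,z)$, we obtain
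\begin{equation}\label{eq:second}
\partial_j^2\Phi=Q(z)\phi''(z)+\int_0^z\bigl(-Q'(y)\bigr)\Bigl(\frac{\sigma(a)\,g(y)}{y-a}\Bigr)^2dy .
\end{equation}
By~\eqref{eq:mono} and~\eqref{eq:first}, $0<g(y)\le u(y)\sigma(y)/\sigma(z)$. The first inequality of Observation~\ref{obs:ineq} then bounds the square in~\eqref{eq:second} by $\sigma(z)^{-2}=\phi''(z)$. Since $Q(z)+\int_0^z(-Q')=1$, part (a) follows.

\emph{Proof of (b).} Put $r_i=\ln(L_i/G)$, so that $\sum_ir_i=0$. For $0\le t\le1$ let $L_i(t)=Ge^{tr_i}$. By~\eqref{eq:mono} and~\eqref{eq:first}, the numbers $L_i(t)\,\partial_i\Phi(\vec L(t))$ are ordered in the same way as the $r_i$. This also holds at zeros of $\Phi$, where they all vanish. Chebyshev's sum inequality gives
\[
\frac{d}{dt}\Phi(\vec L(t))=\sum_ir_i\,L_i(t)\,\partial_i\Phi(\vec L(t))\ge0 .
\]
Thus $\Phi(\vec L)\ge\Phi(G,\dots,G)=w(G)$.
\end{proof}

\begin{lemma}\label{lem:cert}
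Suppose that $\lambda,\mu_0,\mu_1\ge0$ and that
\[
w(y)\ge\lambda(y/\omega)^k-\mu_1(y/\omega)^m-\mu_0\qquad\text{for all }y>0 .
\]
Then every $\eps$-error protocol $P$ for $\AND_{k,m}$ has $\cost(P)\ge(1-\eps)\lambda-\eps(\mu_0+\mu_1)-w_0$.
\end{lemma}
\begin{proof}
Let each player first flip the input bit privately with probability $\eta>0$. The protocol becomes regular, with $0<L_i<\infty$ at every reachable node. Its cost and acceptance probabilities converge to the original ones as $\eta\to0$. The claimed bound is continuous in $\eps$, so it suffices to treat such protocols.

By Lemma~\ref{lem:pot}(a), $\sum_i\phi(L_i)-\Phi(\vec L)$ is a submartingale on the input $\vec0$. Let $A$ be the indicator of acceptance. Observation~\ref{obs:cost}, the bound $\Phi\ge0$ and Lemma~\ref{lem:pot}(b) give
\[
\cost(P)+w_0\ge\Ez\Phi(\vec L)\ge\Ez[A\,w(G)]
\ge\lambda\,\Ez[A(G/\omega)^k]-\mu_1\,\Ez[A(G/\omega)^m]-\mu_0\,\Ez A .
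\]
By~\eqref{eq:prod}, the first expectation on the right is the acceptance probability of $\vec1$, which is at least $1-\eps$. The third is at most $\eps$. By the AM--GM inequality, $(G/\omega)^m$ is at most the average of $\prod_{i:x_i=1}(L_i/\omega)$ over all $\vec x$ with $|\vec x|=m$. So the second expectation is also at most $\eps$.
\end{proof}

Feasibility concerns only $y\ge\omega$, whereas Lemma~\ref{lem:cert} needs all $y>0$. Observation~\ref{obs:logconc} closes this gap. Part (b) of the next lemma is the lower bound in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lower}
Let $P$ be an $\eps$-error protocol for $\AND_{k,m}$.
\begin{enumerate}
\item[(a)] For every trajectory, $\cost(P)\ge\delta\min\{\bar v,\,v_0/(1-\tau)\}-\eps w_0$.
\item[(b)] For every feasible triple, $\cost(P)\ge(1-\eps)\lambda-\eps\mu-w_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\mu_0,\mu_1\ge0$ put
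\[
f(s)=e^{-s}\bigl(w+\mu_1e^{\tau s}+\mu_0\bigr),\qquad h(s)=(1-\tau)\mu_1e^{\tau s}+\mu_0 .
\]
The hypothesis of Lemma~\ref{lem:cert} says that $f\ge\lambda$ on $\mathbb R$. By~\eqref{eq:dots} and~\eqref{eq:vbar}, $\dot f=e^{-s}(v-h)$ and $f(\infty)=w_0+\bar v$.

(a) Let $\mu^*=\min\{\bar v,v_0/(1-\tau)\}$. Since $(1-\tau)\mu^*\le v_0\le\mu^*$, we can split $\mu^*=\mu_0+\mu_1$ so that $h(0)=v_0$. The function $\ln h$ is convex. Hence $\ln v-\ln h$ is strictly concave where $w>0$, and it vanishes at $s=0$. It is nonnegative at some $s>0$, because $f(\infty)\ge w_0+\mu^*=f(0)$. It is therefore negative for $s<0$. Where $w=0$ we also have $v=0<h$.

So $f$ decreases on $(-\infty,0]$, then increases, and afterwards may decrease to $f(\infty)$. Thus $f\ge f(0)$ everywhere. Lemma~\ref{lem:cert} with $\lambda=w_0+\mu^*$ gives $\cost(P)\ge\delta\mu^*-\eps w_0$.

(b) Feasibility at $s=0$ and for $s\to\infty$ gives $\lambda-w_0\le\min\{\mu,\bar v\}$. Hence
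\[
(1-\eps)\lambda-\eps\mu-w_0=\delta(\lambda-w_0)+\eps(\lambda-w_0-\mu)-\eps w_0\le\delta\min\{\mu,\bar v\}-\eps w_0 .
\]
If $\min\{\mu,\bar v\}\le v_0/(1-\tau)$, the claim follows from (a).

Otherwise both $\mu$ and $\bar v$ exceed $v_0/(1-\tau)$. The bound on $\bar v$ forces $ve^{-\tau s}>v_0$ for some $s>0$. Observation~\ref{obs:logconc} then gives $ve^{-\tau s}\le v_0<(1-\tau)\mu$ for all $s\le0$. With $\mu_1=\mu$ and $\mu_0=0$, the function $f$ therefore decreases on $(-\infty,0]$. It is at least $\lambda$ on $[0,\infty)$ by feasibility, so Lemma~\ref{lem:cert} applies.
\end{proof}

\subsection{Matching Protocols}\label{sec:upper}

Let $Y\ge\omega$, and let $a$ be a continuous function on $[\omega,Y]$ with $0\le a(y)<y$. A \emph{clock protocol} has one round for each interval $[y,y']$ of a partition of $[\omega,Y]$, taken from left to right. In this round each player in turn either buzzes or passes. The probability of a buzz is
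\[
\pi=\frac{y'-y}{y'-a(y)}\ \text{ on the input bit }0,\qquad
\pi\,\frac{a(y)}{y}\ \text{ on the input bit }1 .
\]
The protocol rejects at the first buzz, and it accepts if nobody ever buzzes. For $a\equiv0$ this is a discretized buzzers protocol~\cite{BGPW,FHLY}.

\begin{lemma}\label{lem:clock}
Put $Q(y)=\exp\bigl(-k\int_\omega^y dt/(t-a(t))\bigr)$. As the mesh of the partition tends to $0$, the acceptance probability of $\vec x$ tends to $Q(Y)(Y/\omega)^{|\vec x|}$, and the cost tends to
\[
\int_\omega^Y\bigl(-Q'(y)\bigr)\,B(a(y),y)\,dy .
\]
If $a$ is the function associated with a trajectory $w$, this integral equals $Q(Y)w(Y)-w_0$.
\end{lemma}
\begin{proof}
The protocol is regular. Since $y=\pi a+(1-\pi)y'$, a buzz moves the speaker's coordinate $L_i$ from $y$ to $a$, and a pass moves it to $y'$. On the input $\vec0$, the probability of reaching level $y$ is the product of $(1-\pi)^k$ over the earlier rounds, which tends to $Q(y)$. Now~\eqref{eq:prod} gives the acceptance probabilities.

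One move increases the expectation of $\sum_i\phi(L_i)$ by
\[
\pi B(a,y)+(1-\pi)B(y',y)=\pi B(a,y)+O\bigl((y'-y)^2\bigr).
\]
Summing and using Observation~\ref{obs:cost} gives the integral. For a trajectory, $B(a,y)=u(y-a)-B(y,a)=u(y-a)-w$. Therefore $(Qw)'=kQ\,(u-w/(y-a))=-Q'B(a,y)$.
\end{proof}

A \emph{checked} clock protocol runs the trivial protocol instead of accepting. It never accepts an input $\vec x\ne\vec1$, and it accepts $\vec1$ with the same probability as before. The check reveals nothing unless $D=1$. In that case it reveals at most one bit, and it is reached with limiting probability $qQ(Y)(1+Y)$. So the check increases the limiting cost by at most
\begin{equation}\label{eq:check}
Q(Y)(1+Y)\ln2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\eps>0$]
Consider mixtures of clock protocols, the trivial protocol, and the protocol that always rejects. Let $F(\alpha,\beta)$ be the infimum of the costs of those mixtures that accept $\vec1$ with probability at least $\alpha$ and every $\vec x$ with $|\vec x|\le m$ with probability at most $\beta$. On $[0,1]^2$ this function is finite, convex, nondecreasing in $\alpha$ and nonincreasing in $\beta$. At the interior point $(1-\eps,\eps)$ it thus has a subgradient $(\lambda,-\mu)$ with $\lambda,\mu\ge0$. For all $\alpha,\beta\in[0,1]$,
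\begin{equation}\label{eq:dual}
\lambda\alpha-\mu\beta-F(\alpha,\beta)\le\Gamma:=(1-\eps)\lambda-\eps\mu-F(1-\eps,\eps).
\end{equation}
Taking $\alpha=\beta=0$ shows that $\Gamma\ge0$.

Let $\eta>0$, and let $w$ be the trajectory with $w_0=\Gamma+\eta$. For any $Y\ge\omega$, apply~\eqref{eq:dual} to the clock protocols of this trajectory. By Lemma~\ref{lem:clock},
\[
Q(Y)\bigl(\lambda(Y/\omega)^k-\mu(Y/\omega)^m-w(Y)\bigr)\le\Gamma-w_0<0 .
\]
So $(w,\lambda,\mu)$ is feasible, and its value is $F(1-\eps,\eps)-\eta$. The supremum in the theorem is therefore at least $F(1-\eps,\eps)$, which is at least the infimum of the costs of all $\eps$-error protocols. Lemma~\ref{lem:lower}(b) shows that these three quantities are equal.
\end{proof}

In particular, the mixtures considered in this proof come arbitrarily close to the optimal cost.

\subsection{The Leading Constant and the Order of Growth}

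\begin{proof}[Proof of Theorem~\ref{thm:asym}(a) for $\eps>0$]
Fix $u_0>0$, which fixes $v_0$ and $w_0=\omega u_0-v_0$, and let $k\to\infty$. By~\eqref{eq:dots} and continuous dependence on the parameter $1/k$, the functions $u,v,w,Q$ of $s$ converge uniformly on compact subsets of $[0,\infty)$. Also $\bar v$ converges, by dominated convergence with $v\le\ln(1+\omega)+s$. In the limit $y=\omega$, and
\[
\frac{\dot u}{u}=\frac{\omega}{\omega-a}=-\frac{\dot Q}{Q},\qquad
\frac a\omega=\frac{q}{e^u-p},\qquad
v=\ln\frac{1-pe^{-u}}q=\frac{\ln2}{q}\,\ell(u).
\]
Thus $u\to\infty$ as $s\to\infty$, and $d\ln(Qe^s)/du=-a/(\omega u)$. Integrating, and using $w=\omega u-v$, we get
\begin{equation}\label{eq:limit}
Q=\frac{u_0}u,\qquad Qe^s=e^{E(u)-E(u_0)},\qquad Qw-w_0=v_0-Qv,\qquad w_0+\bar v=\omega u_0e^{E(u_0)} .
\end{equation}

\emph{The total function.} Let $m=k-1$, and let $u_0$ be the root in~\eqref{eq:c}, so that $e^{-E(u_0)}=\delta/(1-\eps)$. Here $v_0/(1-\tau)=kv_0\to\infty$. By~\eqref{eq:limit}, the lower bound of Lemma~\ref{lem:lower}(a) tends to
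\[
\delta\bar v-\eps w_0=(1-\eps)(\omega u_0-w_0)=(1-\eps)v_0 .
\]
For the upper bound, accept at once with probability $\eps$, and otherwise run the checked clock protocol of this trajectory up to a fixed time $s$. Each $\vec x\neq\vec1$ is accepted with probability $\eps$. Since $Qe^s>\delta/(1-\eps)$ in~\eqref{eq:limit}, the input $\vec1$ is accepted with probability at least $\eps+\delta=1-\eps$ for large $k$ and a fine partition. By~\eqref{eq:check} and~\eqref{eq:limit}, the limiting cost is at most $(1-\eps)(v_0+Q(1+\omega)\ln2)$. Letting $s\to\infty$ sends $Q$ to $0$. Multiplying by $q/\ln2$ gives $c(\eps,p)$.

\emph{The promise version.} Let $u_0$ be the root in~\eqref{eq:cstar}. Let $s_1$ be the time at which the limiting trajectory has $u=u_0/\eps$, and let $v_1$ be its value of $v$ there. At this time $Q=\eps$ and $Qe^{s_1}=1-\eps$. The clock protocols that run up to time $s_1$ therefore compute $\AND_{k,1}$ with error $\eps+o(1)$ and cost $v_0-\eps v_1+o(1)$.

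For the lower bound take $m=0$. For each $k$, put $\mu=v$ and $\lambda=e^{-s}(w+v)$, both evaluated at $s=s_1$. Since $v$ increases, the function $e^{-s}(w+\mu)$, whose derivative is $e^{-s}(v-\mu)$, is minimal at $s_1$. So the triple is feasible. As $k\to\infty$ we have $\lambda\to\omega u_0/(1-\eps)$, and the value of the triple tends to $\omega u_0-\eps v_1-w_0=v_0-\eps v_1$.

Since $I_{k,0}\le I_{k,1}$, both $kI_{k,0}$ and $kI_{k,1}$ tend to $c^*(\eps,p)$. Finally, $kI_{k,0}$ is nonincreasing in $k$, because adding a silent player changes neither the cost nor the behavior on $\vec0$ and $\vec1$. Hence $kI_{k,1}\ge kI_{k,0}\ge c^*(\eps,p)$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}(b)]
Here $\omega=1$. Put $\rho=\delta/(1-\tau)$. We must show that the optimal cost is $\Theta(\min\{\delta,\rho^2\})$.

For the lower bound choose $u_0=\min\{\rho/2,\sqrt\delta/6\}$. By~\eqref{eq:dots}, $\dot u\le u+1/2$ for $s\ge0$. So for $0\le s\le1$ we have $u<3$ and $\dot v\ge\frac12\cdot\frac3{e^3-1}>\frac1{13}$. Hence $\bar v\ge1/(13e)>1/36$. At $y=1$ we have $u=\int_a^1\phi''\ge(1-a)/2$, and so $\partial w/\partial u=1-a\le2u$. Thus $w_0\le u_0^2$ and $v_0=u_0-w_0\ge u_0/2$. Lemma~\ref{lem:lower}(a) gives
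\[
\cost(P)\ge\min\{\delta/36,\ \rho u_0/2\}-u_0^2/2\ge u_0^2/2 .
\]

For the upper bound, run the trivial protocol with probability $\delta$ and output a fair coin otherwise. This has error $\eps$ and cost $O(\delta)$, which suffices if $\rho>1/10$, since then $\rho^2\ge\delta/10$. If $\rho\le1/10$, put
\[
s=\frac1{1-\tau}\ln\frac{1-\eps}{\eps}\le2.1\rho,\qquad
h=\frac{s}{s+\ln(1/(1-\eps))}\le2s\le\frac12 .
\]
Use the clock protocols with $a(y)=(1-h)y$ and $Y=e^{s/k}$. Then $Q(Y)=e^{-s/h}$, so $Q(Y)Y^k=1-\eps$ and $Q(Y)Y^m=\eps$. Moreover $B(a,y)\le(y-a)^2/(2a^2)\le2h^2$. By Lemma~\ref{lem:clock}, the limiting cost is $O(\rho^2)$.
\end{proof}

\subsection{Zero-Error Protocols}\label{sec:zero}

It remains to treat $\eps=0$, where the formula reduces to a single integral.

\begin{corollary}
Theorem~\ref{thm:main} holds for $\eps=0$, and for every $m<k$,
\[
I_{k,m}(0,p)=\frac qk\int_0^\infty e^{-s}\log_2\bigl(1+\omega e^{s/k}\bigr)\,ds .
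\]
\end{corollary}
\begin{proof}
Let $V=\int_0^\infty e^{-s}\ln(1+\omega e^{s/k})\,ds$. By~\eqref{eq:vbar}, every $\lambda\in[0,w_0+\bar v)$ is feasible together with a sufficiently large $\mu$. As $u_0\to\infty$ we have $\bar v\to V$, because $u\ge u_0$ for $s\ge0$. So the supremum in Theorem~\ref{thm:main} is at least $V$. By Lemma~\ref{lem:lower}(b), it is at most the cost of any zero-error protocol.

The checked clock protocols with $a\equiv0$ have zero error. For them $Q=e^{-s}$ and $B(0,y)=\ln(1+y)$. Since $k\ge2$, the term~\eqref{eq:check} vanishes as $Y\to\infty$. By Lemma~\ref{lem:clock}, their costs approach $V$.
\end{proof}

As $k$ grows, the integral decreases to $\log_2(1+\omega)=\log_2(1/q)$, which proves Theorem~\ref{thm:asym}(a) for $\eps=0$. For $p=1/2$, integration by parts gives
\[
\IC_0(\AND_k;\vec Z|D)=\frac1{2k}+\frac1{2k\ln2}\int_0^1\frac{x^{k-1}}{1+x}\,dx .
\]
The first term is the zero-error lower bound proved in~\cite{G}.

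\end{document}
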